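\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\He}{He}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Necessity of the fluctuation-dissipation theorem for FSDE]{Fractional stochastic differential equations with nonlinear forces: confinement and the necessity of the fluctuation-dissipation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional stochastic differential equation of Li, Liu and Lu, in which a Caputo derivative of order $\alpha$ is paired with fractional noise of Hurst parameter $H$. Its `fluctuation-dissipation theorem' reads $\alpha=\alpha^*:=2-2H$. For every admissible $\alpha$, we extend their convergence theorem from linear forces to all restoring forces that exceed a large multiple of $|x|^{p_c-1}$ at infinity, where $p_c=(\alpha-\alpha^*)/(\alpha+H-1)$. No convexity is needed, and for $\alpha\ge\alpha^*$ the condition is sharp up to the constant. We then prove a converse to their theorem: for every nonquadratic $C^3$ potential in this class, the limit process satisfies detailed balance if and only if $\alpha=\alpha^*$. For potentials of growth $|x|^p$ we also find the exact tail exponent of the limit law. When $p\ne2$, it shows that this law is a Gibbs measure at some temperature only if $\alpha=\alpha^*$.
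\end{abstract}

\maketitle

\section{Introduction}

A heavy particle in a viscoelastic medium feels a friction that remembers its past velocities, and a random force that is correlated in time. Both appear in the generalized Langevin equation (GLE)
\[
\dot x=v,\qquad m\dot v=-V'(x)-\int_0^t\gamma(t-s)v(s)\,ds+R(t).
\]
The `fluctuation-dissipation theorem' \cite{kubo} asks that the covariance of $R$ be proportional to $\gamma$. Kou and Xie \cite{kx} took $R$ to be fractional Gaussian noise in order to describe subdiffusion in proteins. Neglecting inertia, and allowing the exponents of friction and noise to differ, Li, Liu and Lu \cite{lll} obtained the fractional stochastic differential equation (FSDE) on the line
\begin{equation}\label{eq:fsde}
D_c^\alpha x=-V'(x)+C_H\dot B_H,\qquad C_H=\big(H(2H-1)\Gamma(1-\alpha)\big)^{-1/2}.
\end{equation}
Here $D_c^\alpha$ is the Caputo derivative, $B_H$ is a fractional Brownian motion, $H\in(\frac12,1)$ and $\alpha\in(1-H,1)$. The `fluctuation-dissipation theorem' holds exactly when $\alpha=\alpha^*:=2-2H$.

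Their main result \cite[Theorem 2]{lll} concerns $V=\frac12kx^2$. For every $\alpha$ the solution tends to a stationary Gaussian process, and for $\alpha=\alpha^*$ the limit law is the Gibbs measure. They argue that only $\alpha^*$ can describe a particle in a heat bath. The linear case cannot settle this point. A centered stationary real Gaussian process is always reversible in time, and its marginal is a Gibbs measure of $V$ at some temperature.

In this work, we treat nonlinear forces for all $\alpha\in(1-H,1)$. The existence of a limit is governed by the exponent
\[
p_c=\frac{\alpha-\alpha^*}{\alpha+H-1}.
\]
If $\sgn(x)V'(x)$ exceeds a large multiple of $|x|^{p_c-1}$ at infinity, all solutions approach one stationary process $x_\infty$ (Theorem \ref{thm:exist}). If $\alpha\ge\alpha^*$ and $|V'|$ is below a small multiple of $|x|^{p_c-1}$ at infinity, there is no limit law, however deep the wells of $V$ are (Theorem \ref{thm:escape}). Thus for $\alpha>\alpha^*$ the particle escapes from some potentials of power growth, while for $\alpha<\alpha^*$ some bounded potentials hold it.

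We then show that the `fluctuation-dissipation theorem' is necessary for thermal equilibrium (Theorem \ref{thm:fdt}). For every $C^3$ potential covered by Theorem \ref{thm:exist},
\[
x_\infty\text{ is reversible}\iff \alpha=\alpha^*\text{ or $V$ is quadratic}.
\]
If $\sgn(x)V'(x)\asymp|x|^{p-1}$ at infinity with $p>p_c$, then
\[
-\log P(x_\infty(t)>r)\asymp r^q,\qquad q=p+(p-2)(1-\alpha^*/\alpha),
\]
so for $p\neq2$ the limit law is a Gibbs measure only when $\alpha=\alpha^*$.

Earlier work on \eqref{eq:fsde} with nonlinear forces includes that of Li and Liu \cite{ll}, who obtained a unique limiting measure for strongly convex $V$, and the numerical study of Fang and Li \cite{fl}. The GLE with inertia and power-law memory is studied in \cite{ghmn,hmn} under the `fluctuation-dissipation theorem'. Simulations in \cite{vsm} show a non-Gibbs density between reflecting walls when it is violated. For the equation with an ordinary derivative, which formally is $\alpha=1$, ergodicity under dissipative forces is due to Hairer \cite{hairer}. For that equation, the threshold $2-1/H$ was found numerically in \cite{gcm}, and Meerson and Sasorov \cite{ms} obtained the tail exponent and observed irreversibility by the optimal fluctuation method. Our $p_c$ and $q$ tend to their values as $\alpha\to1$.

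The main difficulty for $\alpha<1$ is that the solutions do not form a flow: every past excursion keeps pulling on the particle. We control this memory by supersolutions built on a random tiling of the time axis. The construction adapts Lipschitz percolation \cite{ddghs}, which was used for the pinning of interfaces in \cite{dds}. The convergence proof combines order preservation, as in \cite{fgs}, with a Cameron--Martin shift that cancels the memory, an idea from coupling arguments such as \cite{hairer}. Irreversibility is detected by a third moment of the path at small time scales.

Section \ref{sec:model} sets up the model and a comparison principle, and Section \ref{sec:noise} contains the estimates on the noise. In Section \ref{sec:exist} we construct the stationary process. Section \ref{sec:fdt} shows how it depends on the `fluctuation-dissipation theorem'. Theorem \ref{thm:escape} is proved in the appendix.

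\section{The FSDE model}\label{sec:model}

\subsection{The integral form}
We fix $H\in(\frac12,1)$ and $\alpha\in(1-H,1)$, and put
\[
h=\alpha+H-1\in(0,\alpha),\qquad \nu=\frac{\alpha}{h}-1=1-p_c,\qquad F=-V'.
\]
We always assume that $V'$ is locally Lipschitz and that $\sgn(x)V'(x)$ is bounded below. The positive constants $c,C$ may change from line to line. Let $g_\beta(t)=t^{\beta-1}1_{t>0}/\Gamma(\beta)$. We realize $B=C_HB_H$ on the whole line by the representation \cite{mv}
\[
B(t)-B(s)=c_0\int_\R\big(g_{H+1/2}(t-u)-g_{H+1/2}(s-u)\big)\,dW(u),
\]
where $c_0>0$ and $W$ is a two-sided Brownian motion. Let $\mathcal F_t$ be generated by the increments of $W$ before time $t$. For $t>a$ set
\[
I_af(t)=\int_a^tg_\alpha(t-s)f(s)\,ds,\qquad G_a(t)=\int_a^tg_\alpha(t-s)\,dB(s),
\]
and let both vanish for $t\le a$. Fix $\vartheta\in(1-\alpha,H)$, and let $[\,\cdot\,]_J$ be the $\vartheta$-H\"older seminorm on $J$. Integration by parts gives the pathwise formula
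\[
G_a(t)=g_\alpha(t-a)(B(t)-B(a))-\int_a^tg_\alpha'(t-s)(B(t)-B(s))\,ds.
\]
Hence $G_a(t)$ is continuous in $(a,t)$, and
\begin{equation}\label{eq:young}
|G_a(t)|\le C[B]_{[a,t]}(t-a)^{\alpha+\vartheta-1}.
\end{equation}
The process $G=G_0$ is self-similar with index $h$. As in \cite{lll}, the solution of \eqref{eq:fsde} started from $x_0$ at time $t_0$ is defined by
\[
x=x_0+I_{t_0}F(x)+G_{t_0}.
\]
In particular $x=x_0$ before $t_0$. Unless we say otherwise, $t_0=0$.

\subsection{Memory and the comparison principle}
For continuous $u$ with $u(s)=O(|s|^\beta)$ at $-\infty$ for some $\beta<\alpha$, and for $t>a$, define
\[
\Pi_au(t)=\int_{-\infty}^aP_a(t,s)u(s)\,ds,\qquad P_a(t,s)=\frac{\sin\pi\alpha}{\pi}\Big(\frac{t-a}{a-s}\Big)^{\alpha}\frac1{t-s}.
\]
The kernel $P_a(t,\cdot)$ is a probability density. A \emph{profile} is a smooth function $\psi$ with $\psi'(s)=O(|s|^{\beta-1})$ at $-\infty$ for some $\beta\in(0,\alpha)$. For a profile, $D^\alpha\psi:=g_{1-\alpha}*\psi'$ is continuous.

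\begin{lemma}\label{lem:restart}
Let $x$ be a solution started at $t_0\le b$, let $a\le b$, and let $\psi$ be a profile. After time $b$,
\[
x=\Pi_bx+I_bF(x)+G_b,\qquad G_a=\Pi_bG_a+G_b,\qquad \psi=\Pi_b\psi+I_bD^\alpha\psi.
\]
\end{lemma}
\begin{proof}
A beta integral gives $\int_u^bP_b(t,s)g_\alpha(s-u)\,ds=g_\alpha(t-u)$ for $u<b<t$. By Fubini's theorem, $I_af=\Pi_bI_af+I_bf$. This proves the first identity. The second follows by smoothing $B$ and using \eqref{eq:young}. For $\psi_n(s)=\psi(\max(s,-n))$ we have $\psi_n=\psi(-n)+I_{-n}(g_{1-\alpha}*\psi_n')$, so the third holds for $\psi_n$. Let $n\to\infty$.
\end{proof}

\begin{definition}
Let $f$ be bounded and measurable. We say that $u$ is driven by $f$ on $[a,T]$ if $u=\Pi_au+I_af+G_a$ on $(a,T]$.
\end{definition}
Thus $x$ is driven by $F(x)$, and $\psi+G_a$ is driven by $D^\alpha\psi$.

\begin{lemma}\label{lem:comp}
Let $u,v$ be driven by $f_u,f_v$ on $[a,T]$. If $u\ge v$ on $(-\infty,a]$ and $f_u-F(u)\ge f_v-F(v)$ on $(a,T]$, then $u\ge v$ on $[a,T]$.
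\end{lemma}
\begin{proof}
Let $w=u-v$. Another beta integral gives $\Pi_aw=I_a\mu$, where
\[
\mu(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^a\frac{w(s)\,ds}{(t-s)^{1+\alpha}}\ge0.
\]
Hence $w=I_a(f+kw)$ on $(a,T]$, with $f\ge0$ integrable and $|k|\le\lambda$ for some $\lambda$. The kernel $r_\lambda(t)=-\lambda^{-1}\frac{d}{dt}E_\alpha(-\lambda t^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function, is nonnegative and satisfies $r_\lambda=g_\alpha-\lambda g_\alpha*r_\lambda$ (see \cite[Section 5.1]{lll}). With convolutions starting at $a$, we get $w=r_\lambda*(f+(k+\lambda)w)$. Thus $w^-\le2\lambda I_aw^-$, and iteration gives $w^-=0$.
\end{proof}

Local existence and uniqueness follow from \cite[Theorem 1]{lll} by truncating $V'$. Comparison with $G_{t_0}\pm M(1+I_{t_0}1)$, for $M$ large, excludes blow-up on any bounded interval. So solutions are global, and they are nondecreasing in $x_0$.

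\section{Some properties of the noise}\label{sec:noise}

\subsection{Shifts}
For $\varphi\in L^2(\R)$ let $dW^\varphi=dW+\varphi\,du$. Replacing $W$ by $W^\varphi$ adds the force $m=c_0g_{H-1/2}*\varphi$ to the equation. The two laws are equivalent, and the Cameron--Martin formula with H\"older's inequality gives
\begin{equation}\label{eq:cm}
P(W\in A)\ge P(W^\varphi\in A)^{s}\exp\Big(-\frac{s\|\varphi\|_2^2}{2(s-1)}\Big),\qquad s>1.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $f\ge0$ be bounded and nonincreasing on $(0,\infty)$, with $\mathcal E(f):=\int_0^\infty u^{1-2H}f(u)^2du<\infty$. There is a shift supported in $[0,\infty)$ with $\|\varphi\|_2^2\le C\mathcal E(f)$, whose force $m$ is bounded and satisfies $m\ge f$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
Take $\varphi=c_0^{-1}g_{3/2-H}f$ and use $g_{H-1/2}*g_{3/2-H}=1$ on $(0,\infty)$.
\end{proof}

\subsection{A random tiling of the time axis}
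For an interval $J$, let $L_J$ be the affine function that agrees with $B$ at the ends of $J$. Put $a_J=|J|^{\vartheta-H}[B-L_J]_J$. The $a_J$ all have the same law and a finite mean.

\begin{lemma}\label{lem:conc}
For $K$ large, $D\ge1$, and any set $S$ of at most $D$ dyadic intervals,
\[
P\Big(\sum_{J\in S}a_J\ge KD\Big)\le e^{-cK^2D}.
\]
\end{lemma}
\begin{proof}
View $a_J$ as a seminorm on paths. We claim that if $b'=c_0g_{H-1/2}*\varphi$, then
\begin{equation}\label{eq:bessel}
\sum_{J\text{ dyadic}}a_J(b)^2\le C\|\varphi\|_2^2 .
\end{equation}
By density and Fatou's lemma we may assume $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$ and $|\hat b|=c_0|\omega|^{-H-1/2}|\hat\varphi|$. Split $b=b_1+b_2$ into the frequencies $|\omega|\le1$ and $|\omega|>1$. For $|J|=1$ we have $a_J(b_1)\le\|b_1''\|_{L^2(J)}$. The Sobolev embedding gives $a_J(b_2)\le C\|\chi_Jb_2\|_{H^{\vartheta+1/2}}$, where the $\chi_J$ are translates of a smooth cutoff. Sum the squares and rescale to obtain
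\[
\sum_{|J|=\ell}a_J(b)^2\le C\int\min\big(|\ell\omega|^{3-2H},|\ell\omega|^{2\vartheta-2H}\big)|\hat\varphi(\omega)|^2\,d\omega .
\]
Summing over dyadic $\ell$ proves \eqref{eq:bessel}. Thus $\sum_{J\in S}a_J$ has mean at most $CD$, and Lipschitz constant at most $C\sqrt D$ along shifts. The Gaussian concentration inequality \cite{bog} gives the lemma.
\end{proof}

\begin{lemma}\label{lem:tile}
There are $K_0,c,C$ such that, for $K\ge K_0$ and $\ell_0>0$, the line is almost surely partitioned into intervals (tiles) with lengths in $\{2^m\ell_0:m\ge0\}$ and the following properties.
\begin{enumerate}
\item The lengths of adjacent tiles differ by a factor of at most $2$.
\item Every tile $I$ satisfies $[B]_I\le CK|I|^{H-\vartheta}$.
\item The tile $I(t)$ containing $t$ satisfies $P(|I(t)|\ge2^m\ell_0)\le e^{-cK^2m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling let $\ell_0=1$. A dyadic interval of length $2^m$, $m\ge0$, has level $m$. An \emph{up move} leads from $J$ to the parent of $J$ or of a neighbor of $J$, so there are two up moves. A \emph{down move of depth} $d\ge1$ leads from $J$ to a subinterval $d$ levels lower, and is allowed if $a_J\ge Kd$. Call $J$ \emph{connected} if some sequence of moves, possibly empty, leads from $J$ to level $0$.

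A shortest such sequence visits distinct intervals. If it starts at level $m\ge1$ and its down moves have total depth $D\ge m$, it has $D-m$ up moves. Use two letters for up moves and four for each unit of depth (left or right, last or not). This shows that there are at most $36^D$ such sequences. By Lemma \ref{lem:conc}, for $K$ large,
\begin{equation}\label{eq:conn}
P(J\text{ is connected})\le\sum_{D\ge m}36^De^{-cK^2D}\le e^{-c'K^2m}.
\end{equation}
The children of a connected interval are connected. By \eqref{eq:conn}, the maximal connected intervals almost surely partition $\R$ and satisfy (3). We take them as the tiles.

Suppose that $I,J$ are adjacent tiles with $|J|\ge4|I|$. An up move from the parent of $I$ leads to a subinterval of $J$. This parent is then connected, a contradiction. This proves (1).

Let $J_k$ be the $k$-th ancestor of a tile $I$. It is not connected, so $a_{J_k}<Kk$. The slopes $s_k$ of $L_{J_k}$ therefore satisfy $|s_k-s_{k+1}|\le CKk|J_k|^{H-1}$. They tend to $0$ almost surely, since the slope over a fixed interval $J$ has variance $C|J|^{2H-2}$. Hence $|s_1|\le CK|I|^{H-1}$. Together with $a_{J_1}<K$ this gives (2).
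\end{proof}

\section{Existence of the stationary process}\label{sec:exist}

We can now state the result on convergence.

\begin{theorem}\label{thm:exist}
There is $\kappa_1=\kappa_1(\alpha,H)>1$ with the following property. Suppose that
\begin{equation}\label{eq:conf}
\liminf_{|x|\to\infty}\ \sgn(x)V'(x)|x|^{1-p_c}>\kappa_1 .
\end{equation}
Then there is a continuous, $(\mathcal F_t)$-adapted, stationary and ergodic process $x_\infty$, driven by $F(x_\infty)$ on every bounded interval, with $\E x_\infty(0)^4<\infty$. For every random initial value $x_0$ and every $T>0$, the solution of \eqref{eq:fsde} satisfies
\[
\sup_{0\le s\le T}|x(t+s)-x_\infty(t+s)|\to0\quad\text{in probability as }t\to\infty .
\]
\end{theorem}

For $\alpha\ge\alpha^*$ only the constant in \eqref{eq:conf} can be improved. The proof of this fact is given in the appendix.

\begin{theorem}\label{thm:escape}
Let $\alpha\ge\alpha^*$. There is $\kappa_0=\kappa_0(\alpha,H)>0$ such that, if
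\[
\limsup_{|x|\to\infty}V'(x)|x|^{1-p_c}<\kappa_0
\]
and $x_0$ is independent of the noise, then the laws of $x(t)$, $t\ge0$, are not tight. In particular $x(t)$ has no limit in distribution.
\end{theorem}

\begin{remark}
Suppose that $\sgn(x)V'(x)\asymp|x|^{p-1}$ at infinity, with $p>0$ and $p\ne p_c$, and let $x_0$ be independent of the noise. For every $\alpha\in(1-H,1)$, the two theorems show that $x(t)$ converges in distribution if and only if $p>p_c$.
\end{remark}

The proof of Theorem \ref{thm:exist} rests on a bound that is uniform in the starting time.

\begin{proposition}\label{pro:bound}
Let $\kappa_1$ be large and $\kappa\ge\kappa_1$. Suppose that $\sgn(x)V'(x)\ge\kappa|x|^{-\nu}$ for $|x|\ge r$. Let $U(t)$ be the supremum of $|x(t)|$ over all starting times and all $|x_0|\le r$. Then
\begin{equation}\label{eq:tail}
P\big(U(t)>3r\,2^{(m-1)h}\big)\le\exp(-c\,\kappa^{2h/\alpha}m),\qquad m\ge1,
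\end{equation}
with $c=c(\alpha,H)$. Moreover $\E U(t)^4<\infty$, and $\sup_tU(t)(1+|t|)^{-h/2}<\infty$ almost surely.
\end{proposition}
\begin{proof}
Take the tiling of Lemma \ref{lem:tile}, with $K$ chosen below, and a solution started at $t_0$. For a tile $I=[a,a+\ell)$ that meets $(t_0,\infty)$, put $a'=\max(a-\ell/2,t_0)$. The interval $[a',a+\ell)$ is covered by $I$ and its left neighbor. By \eqref{eq:young}, $|G_{a'}|\le N\ell^h$ there, where $N=C_1K$. Choose $\ell_0$ so that $N\ell_0^h=r$.

We prove that $x\le3N|I|^h$ on every tile $I$, by induction from left to right. This is clear before $t_0$. Fix a profile $\psi\ge2$ with $\psi=2$ on $[0,\infty)$ and $\psi(s)=3(2+|s|)^h$ for $s\le-\frac12$. Put
\[
u(t)=G_{a'}(t)+N\ell^h\psi\big((t-a)/\ell\big).
\]
By property (1), $|I(s)|\le2\ell+a-s$ for $s<a$. So the induction hypothesis, together with $x_0\le r$, gives $x\le u$ on $(-\infty,a']$. On $[a',a+\ell]$ we have $r\le N\ell^h\le u\le C_2N\ell^h$. Since $h\nu=\alpha-h$, the function $f_u$ that drives $u$ satisfies
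\[
f_u-F(u)\ge\big(\kappa(C_2N)^{-\nu}-C_3N\big)\ell^{h-\alpha}.
\]
This is nonnegative if $K=c_1\kappa^{h/\alpha}$ with $c_1$ small, and $K\ge K_0$ if $\kappa_1$ is large. Lemma \ref{lem:comp} gives $x\le u\le3N\ell^h$ on $I$.

The same argument applies to $-x$, so $U(t)\le3r(|I(t)|/\ell_0)^h$. Property (3) gives \eqref{eq:tail}. Take $\kappa_1$ so large that the bound in (3) is at most $2^{-5m}$. Then $\E U(t)^4<\infty$. Also, a tile of length at least $2^m\ell_0$ meets $[-4^m\ell_0,4^m\ell_0]$ with probability $O(2^{-4m})$. By the Borel--Cantelli lemma, $|I(t)|=O((1+|t|)^{1/2})$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Fix any $r$ large enough for Proposition \ref{pro:bound}. As $t_0\to-\infty$, let $X^+(t)$ be the upper limit of the solutions started from $r$, and $X^-(t)$ the lower limit of those started from $-r$. These are finite stationary functionals of the noise, and $X^-\le X^+$. We show that they agree.

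For large $M$, the event
\[
\Omega_M=\{U(s)\le M(1+|s|)^{h/2}\text{ for }s\le2,\quad |G|\le M\text{ on }[0,2]\}
\]
has positive probability. Let $f(t)=\lambda\min(1,t^{h/2-\alpha})$, with $\lambda$ large in terms of $M$ and $V$. Then $\mathcal E(f)<\infty$, because the integrand decays like $u^{-1-h}$. Let $\varphi$ and $m$ be given by Lemma \ref{lem:shift}. Let $x$ be a solution for $W$ and $y$ a solution for $W^\varphi$, each started in $[-r,r]$ at some negative time. We claim that
\begin{equation}\label{eq:over}
y\ge x\ \text{ on }[1,\infty)\quad\text{on the event }\Omega_M .
\end{equation}

Choose a profile $\psi_1$ with $\psi_1(s)\le-M(1+|s|)^{h/2}$ for $s\le0$ and $\psi_1\ge3M$ on $[1,2]$. Then $v=\psi_1+G\le y$ before time $0$, since the shift has no effect there. On $[0,2]$, $v$ is bounded by a deterministic constant, so $D^\alpha\psi_1-F(v)\le m$ for $\lambda$ large. By Lemma \ref{lem:comp}, $y\ge v$ on $[0,2]$. In particular
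\begin{equation}\label{eq:push}
y\ge2M\ge x\quad\text{on }[1,2].
\end{equation}
Next choose a profile $\psi_2\ge0$ that vanishes on $[\frac32,\infty)$, and equals $M'(1+|s|)^{h/2}$ near $-\infty$. We can take it deterministic and so large that $y+\psi_2\ge x$ on $(-\infty,2]$. For $t\ge2$ we have $|D^\alpha\psi_2(t)|\le C_Mt^{h/2-\alpha}\le m(t)$ if $\lambda$ is large. After time $2$, the function $y+\psi_2$ is driven by $F(y+\psi_2)+m+D^\alpha\psi_2$. Lemma \ref{lem:comp} now gives \eqref{eq:over}.

It follows that $X^+(t;W)\le X^-(t;W^\varphi)$ for all $t\ge1$ on $\Omega_M$. By Birkhoff's theorem, the averages of $\arctan X^\pm(n)$ over positive integers $n$ converge almost surely to their means. This remains true for $W^\varphi$, whose law is equivalent to that of $W$. Hence $\E\arctan X^+(0)\le\E\arctan X^-(0)$, and $X^+(t)=X^-(t)$ almost surely for each $t$.

By Lemma \ref{lem:restart} and Proposition \ref{pro:bound}, the solutions started in $[-r,r]$ before time $b$ are equicontinuous on compact subsets of $(b,\infty)$. So as $t_0\to-\infty$ they converge almost surely, locally uniformly in $t$ and uniformly in $|x_0|\le r$. The limit $x_\infty$ does not depend on $r$, and it has the stated properties by dominated convergence. Finally, translation in time does not change the law of the noise. Thus $\sup_{|x_0|\le r}\sup_{0\le s\le T}|x(t+s)-x_\infty(t+s)|\to0$ in probability, for every $r$.
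\end{proof}

\section{The role of the `fluctuation-dissipation theorem'}\label{sec:fdt}

We call $x_\infty$ \emph{reversible} if $x_\infty(-\,\cdot)$ has the same law as $x_\infty$. This is the condition of detailed balance.

\begin{theorem}\label{thm:fdt}
Assume \eqref{eq:conf}.
\begin{enumerate}
\item If $\alpha=\alpha^*$, then $x_\infty$ is reversible and $x_\infty(t)$ has the Gibbs law $\mu(dx)\propto e^{-V(x)}dx$.
\item If $\alpha\ne\alpha^*$ and $V\in C^3$, then $x_\infty$ is reversible if and only if $V$ is quadratic.
\item Suppose that $\sgn(x)V'(x)\asymp|x|^{p-1}$ at infinity, with $p>p_c$. Then for large $r$,
\[
e^{-Cr^q}\le P(\pm x_\infty(t)>r)\le e^{-cr^q},\qquad q=\frac{2h}{\alpha}(p-p_c)=p+(p-2)\Big(1-\frac{\alpha^*}{\alpha}\Big).
\]
If $p\ne2$ and $\alpha\ne\alpha^*$, the law of $x_\infty(t)$ is not proportional to $e^{-\beta V}dx$ for any $\beta>0$.
\end{enumerate}
\end{theorem}

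The three parts are proved in turn. Part (1) completes the equivalences. It follows from Theorem \ref{thm:exist} and the familiar Markovian embedding of sums of exponentials \cite{op}, a route proposed in \cite[Section 5.2]{lll}.

\subsection{The balanced case}
\begin{proof}[Proof of Theorem \ref{thm:fdt} (1)]
Here $p_c=0$, so $e^{-V}$ is integrable by \eqref{eq:conf}. Let $x_0\sim\mu$ be independent of the noise. By Theorem \ref{thm:exist}, it suffices to show that the solution is stationary and that its law on each $[0,T]$ is invariant under $t\mapsto T-t$.

Assume first that $V'$ is Lipschitz. Since $g_\alpha$ is completely monotone, there are finite sums $k_n(t)=\sum_{i\ge0}a_ie^{-\lambda_it}$ with $k_n\le1+g_\alpha$ and $k_n\to g_\alpha$ in $L^1_{loc}$. We take all $a_i>0$, $\lambda_0=0$, and $\lambda_i>0$ for $i\ge1$. The gradient diffusion
\[
dy_i=(-\lambda_iy_i+a_iF(x))\,dt+\sqrt{2a_i}\,dW_i,\qquad x=\sum_{i\ge0}y_i,
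\]
is reversible for the density proportional to $\exp(-V(x)-\sum_{i\ge1}\lambda_iy_i^2/(2a_i))$. Start it from this law. Then $x(0)\sim\mu$ is independent of $(y_i(0))_{i\ge1}$, and variation of constants gives
\[
x=x(0)+k_n*F(x)+G^{(n)}.
\]
Here $G^{(n)}$ is a centered Gaussian process independent of $x(0)$, with $G^{(n)}(0)=0$ and $\E|G^{(n)}(t)-G^{(n)}(s)|^2=2\int_0^{|t-s|}k_n$. By \cite[Lemma 2]{lll}, $\E|G(t)-G(s)|^2=2\int_0^{|t-s|}g_\alpha$ when $\alpha=\alpha^*$. Kolmogorov's criterion shows that $G^{(n)}\to G$ in law in $C[0,T]$. By the fractional Gronwall inequality the solutions converge in law too, and both properties pass to the limit.

In general, replace $V'$ on $\pm x\ge N$ by $V'(\pm N)+x\mp N$. As $N\to\infty$, the modified Gibbs measures converge to $\mu$ in total variation, and the solution is unchanged until it leaves $[-N,N]$.
\end{proof}

\subsection{Failure of detailed balance}
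In this subsection $x=x_\infty$, and $V\in C^3$ is not quadratic. By \eqref{eq:push} and its mirror image, the law of $x(0)$ has unbounded support on both sides. By ergodicity and continuity almost every path visits every point, so this law charges every open set.

Choose a compactly supported Lipschitz function $f$ with $fF''\ge0$ and $fF''\not\equiv0$. Put
\[
\|x\|=\max_{[-2,2]}|x|,\qquad \Phi=f(x(0))\min\big(1,(M-\|x\|)^+\big).
\]
The weight $\Phi$ is invariant under time reversal. Taking $M$ large and then $s_0\in(0,\frac12)$ small, we have
\[
Q:=\int_{-s_0}^{s_0}\E[\Phi F''(x(s))]\,ds>0.
\]
Let $\psi\ne0$ be the sixth derivative of a function in $C_c^\infty(\R)$, and set
\[
\chi(u)=\int g_\alpha(t-u)\psi(t)\,dt,\quad \varphi(u)=c_0\int g_{h+1/2}(t-u)\psi(t)\,dt,\quad b=c_0g_{h+1/2}*\varphi .
\]
Then $\hat b=c_0^2|\omega|^{-1-2h}\hat\psi$, so $b$ is a multiple of $|t|^{2h}*\psi$. The three functions are $O((1+|t|)^{-4})$, and $\int\chi=0$. We normalize $\psi$ so that $\|\varphi\|_2=1$. Let $\He_2(y)=y^2-1$ and $\He_3(y)=y^3-3y$.

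\begin{lemma}\label{lem:third}
Let $Y_{s,\e}=\e^{-h}\int x(s+\e t)\psi(t)\,dt$. Then
\[
\lim_{\e\to0}\e^{-\alpha-h}\int_{-s_0}^{s_0}\E[\Phi\He_3(Y_{s,\e})]\,ds=3Q\,T(\psi),\qquad T(\psi):=\int b^2\chi\,dt .
\]
\end{lemma}
\begin{proof}
With $a=-2$, we have on $[a,2]$
\begin{equation}\label{eq:split}
x(t)=\rho(t)+I_aF(x)(t)+c_0\int_a^tg_{h+1/2}(t-u)\,dW(u),\qquad \rho=\Pi_ax+\E[G_a\mid\mathcal F_a].
\end{equation}
The process $\rho$ is $\mathcal F_a$-measurable. It is smooth on $[-1,1]$, and the maximum there of each derivative lies in $L^4$. Indeed, $\E x(0)^4<\infty$, and the $t$-derivatives of the Wiener kernel of $\E[G_a(t)\mid\mathcal F_a]$ are $O(|u|^{H-3/2})$ for $u<a$. All estimates below are made on $\{\|x\|\le M\}$, outside of which $\Phi$ vanishes. They are uniform in $|s|\le s_0$.

Inserting \eqref{eq:split} in $Y_{s,\e}$ gives
\[
Y_{s,\e}=N+\e^\alpha Z+O_{L^4}(\e^3),\qquad Z=\e^{-h}\int_{s+\e t>a}F(x(s+\e t))\chi(t)\,dt .
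\]
Here $N=\int e\,dW$ is standard normal, and $e$ is the function $\e^{-1/2}\varphi((u-s)/\e)1_{u>a}$ divided by its $L^2$ norm, which is $1-O(\e^7)$. By \eqref{eq:split}, $x(s+\tau)-x(s)=O_{L^4}(|\tau|^h)$ for $s+\tau\in[a,2]$. Since $\int\chi=0$, the variable $Z$ is bounded in $L^4$. Hence
\begin{equation}\label{eq:expand}
\E[\Phi\He_3(Y_{s,\e})]=\E[\Phi\He_3(N)]+3\e^\alpha\E[\Phi Z\He_2(N)]+O(\e^{2\alpha}).
\end{equation}
The error is $o(\e^{\alpha+h})$ because $h<\alpha$.

Let $\partial$ be the derivative in $N$, with the part of $W$ orthogonal to $e$ held fixed. Then $\partial\rho=0$, and on $[a,2]$
\[
\partial x(t)=\e^hb\big((t-s)/\e\big)+O(\e^3)+I_a\big(F'(x)\partial x\big)(t).
\]
The resolvent of this linear equation is bounded by $Cg_\alpha$. So for every $t\in[a,2]$,
\begin{equation}\label{eq:deriv}
\partial x(t)=\e^hb\big((t-s)/\e\big)+O(\e^{h+\alpha}),\qquad \int_{-s_0}^{s_0}|\partial x(t)|\,ds\le C\e^{h+1}.
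\end{equation}
The weight $\Phi$ is Lipschitz in $N$, and $|\partial\Phi|\le C|\partial x(0)|+C|\partial x(t_*)|$ almost surely. Here $t_*$ is the first point of $[-2,2]$ where $|x|$ is maximal, and it does not depend on $s$. By \eqref{eq:deriv},
\begin{equation}\label{eq:dphi}
\|\partial\Phi\|_{L^r(ds\otimes P)}\le C\e^{h+1/r},\qquad r\ge1 .
\end{equation}

We now integrate by parts in $N$. First, $\E[\Phi\He_3(N)]=\E[\partial\Phi\He_2(N)]$. By \eqref{eq:dphi} with $\alpha<1/r<1$, its integral over $s$ is $o(\e^{\alpha+h})$. Next, \eqref{eq:deriv} gives
\[
\partial Z=Z_1+O(\e^\alpha),\qquad Z_1=\int_{s+\e t>a}F'(x(s+\e t))b(t)\chi(t)\,dt,
\]
and $\e^{-h}\partial Z_1\to F''(x(s))T(\psi)$ boundedly. Two integrations by parts yield
\[
\E[\Phi Z\He_2(N)]=\E[\partial\Phi\,(ZN+Z_1)]+\E[\Phi\,\partial Z_1]+O(\e^\alpha).
\]
By \eqref{eq:dphi} with $r=2$, the first term has integral $o(\e^h)$ over $s$. The second has integral $\e^h(QT(\psi)+o(1))$. Substitute in \eqref{eq:expand}.
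\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fdt} (2)]
If $V$ is quadratic, $x_\infty$ is a stationary real Gaussian process, hence reversible. Suppose that $V$ is not quadratic and that $x_\infty$ is reversible. Time reversal replaces $(s,\psi)$ by $(-s,\check\psi)$ in $Y_{s,\e}$, where $\check\psi(t)=\psi(-t)$ has the same normalization. By Lemma \ref{lem:third}, $T(\psi)=T(\check\psi)$. Now $T(\check\psi)=\int b^2\,(g_\alpha*\psi)\,dt$, and
\[
(-i\omega)^{-\alpha}-(i\omega)^{-\alpha}=2i\sin(\pi\alpha/2)\sgn(\omega)|\omega|^{-\alpha}.
\]
Since $\hat\psi=c_0^{-2}|\omega|^{1+2h}\hat b$ and $2h-\alpha=\alpha-\alpha^*$, we obtain
\begin{equation}\label{eq:cubic}
\int b^2\,\mathcal Lb\,dt=0,\qquad \widehat{\mathcal Lb}(\omega)=i\sgn(\omega)|\omega|^{1+\alpha-\alpha^*}\hat b(\omega).
\end{equation}
This identity is homogeneous in $\psi$, and $C_c^\infty$ is dense in the Schwartz space. So it holds for every real Schwartz function $b$ with $\hat b\in C_c^\infty(\R\setminus\{0\})$. Take $b(t)=\zeta(t/n)(\cos t+\sin2t)$, with $\zeta$ real, $\hat\zeta\in C_c^\infty$ and $\int\zeta^3=1$. Then $\mathcal Lb=\zeta(t/n)(-\sin t+2^{1+\alpha-\alpha^*}\cos2t)+O(1/n)$ uniformly, and
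\[
\lim_{n\to\infty}\frac1n\int b^2\,\mathcal Lb\,dt=\frac{2^{\alpha-\alpha^*}-1}{2}.
\]
By \eqref{eq:cubic}, $\alpha=\alpha^*$.
\end{proof}

\subsection{Tails of the limit law}
\begin{proof}[Proof of Theorem \ref{thm:fdt} (3)]
For large $r$, Proposition \ref{pro:bound} applies with $\kappa=cr^{p-p_c}$. The upper bound is \eqref{eq:tail} with $m=1$.

For the lower bound it suffices to treat the right tail. Let $\beta=\alpha/(2-p)$ if $p<1$; this lies in $(h,\alpha)$ because $p>p_c$. If $p\ge1$, take any $\beta\in(h,\alpha)$. For some $M$, with probability at least $\frac12$,
\[
|\Pi_0x_\infty(t)+G(t)|\le M(1+t)^\beta\quad\text{for all }t>0 .
\]
On this event let $v=x_\infty$ before time $0$, and $v=\Pi_0x_\infty+I_0f+G$ on $(0,\tau]$, with $f$ and $\tau$ as follows.

If $p\ge1$, take $\tau=r^{(2-p)/\alpha}$ and $f=3\Gamma(1+\alpha)r^{p-1}1_{(0,\tau]}$. Since $(1+\tau)^\beta=o(r)$, we have $v(\tau)>r$ and $v\le4r$ on $[0,\tau]$. Hence $V'(v)\le Cf$ there.

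If $p<1$, take $\tau=r^{1/\beta}$ and $f=\lambda\min(1,t^{\beta-\alpha})1_{(0,\tau]}$. For $\lambda$ large in terms of $M$, we have $v\ge2t^\beta$ on $[1,\tau]$. Since $\beta(p-1)=\beta-\alpha$, again $v(\tau)>r$ and $V'(v)\le Cf$.

In both cases $f-F(v)\le Cf$ and $\mathcal E(Cf)\le C'r^q$. Apply Lemma \ref{lem:shift} to $Cf$. By Lemma \ref{lem:comp}, $x_\infty(\tau;W^\varphi)\ge v(\tau)>r$ with probability at least $\frac12$. Now \eqref{eq:cm} gives the lower bound.

Finally, a Gibbs measure of $V$ has tail exponent $p$ if $p>0$, and $q\ne p$ unless $p=2$ or $\alpha=\alpha^*$. If $p\le0$, a Gibbs measure has at least a power tail or does not exist, whereas $q>0$.
\end{proof}

\begin{remark}
Several questions remain open here. We obtain no rate of convergence, and the comparison principle restricts us to one dimension. The range between $\kappa_0$ and $\kappa_1$ is not treated, and for $\alpha<\alpha^*$ we do not know whether \eqref{eq:conf} is sharp. For $\alpha\ne\alpha^*$, detailed balance fails for all nonquadratic $C^3$ potentials satisfying \eqref{eq:conf}, but we exclude a Gibbs marginal only for the power-law forces of part (3).
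\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:escape}}

The noise can carry the particle away for a time $T$ with probability much larger than $1/T$. We show that some starting time then succeeds, in spite of the memory.

Call a random variable \emph{increasing} if it does not decrease under $W\mapsto W^\varphi$, for bounded and compactly supported $\varphi\ge0$. Bounded increasing variables are positively correlated. This follows from Harris's inequality \cite{harris} by conditioning on finitely many increments of $W$ and passing to the limit. We have
\[
G(t)=\int k(t,u)\,dW(u),\qquad k(t,u)=c_0\int_0^tg_\alpha(t-s)g_{H-1/2}(s-u)\,ds\ge0 .
\]
So $G^S(t):=\int_Sk(t,u)\,dW(u)$ is increasing for every Borel set $S$. For deterministic $x_0$, $x(t)$ is increasing by Lemma \ref{lem:comp}.

\begin{lemma}\label{lem:pers}
If $\alpha\ge\alpha^*$, there are $\eta>0$ and $\theta<1$ such that $P(G(t)\ge5\eta t^h\text{ on }[1,T])\ge T^{-\theta}$ for large $T$.
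\end{lemma}
\begin{proof}
By \cite[Lemmas 2 and 3]{lll}, $G=g_{\alpha-\alpha^*}*G^*$, where $g_0$ is the Dirac mass and $G^*$ is a multiple of a fractional Brownian motion of index $1-H$. Molchan \cite{molchan} proved that a fractional Brownian motion of index $H'$ stays below $1$ on $[0,T]$ with probability $T^{-(1-H')+o(1)}$. Thus $P(G^*\ge-\eta\text{ on }[0,T])=T^{-H+o(1)}$ for each $\eta>0$. On this event $G(t)\ge-2\eta t^h$ on $[1,T]$, because $\alpha-\alpha^*<h$.

Apply Lemma \ref{lem:shift} with $f=7\eta\min(1,t^{h-\alpha})1_{(0,T]}$. The shift raises $G$ by at least $7\eta t^h$ on $[1,T]$, and $\mathcal E(f)\le C\eta^2(1+\log T)$. In \eqref{eq:cm} choose $s>1$ with $sH<1$, and then take $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\delta=(1-H)/4$. Each of the following exceeds $\lambda$ with probability at most $Ce^{-c\lambda^2}$, uniformly in $S$ and $L>0$:
\begin{enumerate}
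\item $\sup_{L\le t\le2L}t^{-h}|G^S(t)|$;
\item $\sup_{t>0}t^{-h}(L/t)^\delta|G^S(t)|$, if $S\subset\{|u|\ge L\}$;
\item $\sup_{t>0}t^{-h}(t/L)^\delta|G^S(t)|$, if $S\subset\{|u|\le L\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The increments of $G^S$ have variance at most those of $G$, hence at most $C|t-s|^{2h}$ \cite[Proposition 1]{lll}. Suppose that $G^S(t)$ has standard deviation at most $Cv\ell^h$ on $[\ell,2\ell]$, with $v\le1$. By Dudley's bound and Gaussian concentration \cite{bog}, $\ell^{-h}\sup_{[\ell,2\ell]}|G^S|$ then has sub-Gaussian norm at most $Cv^{1/2}$. With $v=1$ this gives (1). For $u<0$ we have $k(t,u)\le Ct^\alpha|u|^{H-3/2}$, so in case (2) we may take $v=\min(1,\ell/L)^{1-H}$. Since $k(t,u)\le c_0g_{h+1/2}(t-u)$, in case (3) we may take $v=\min(1,L/\ell)^{1/2}$. Sum over dyadic $\ell/L$.
\end{proof}

Fix $K$ such that each variable in Lemma \ref{lem:local} exceeds $K$ with probability at most $\frac18$. For an integer $\Lambda$ with $\Lambda^\delta\ge2$, let $S^\pm=\{1<\pm u\le\Lambda\}$, $X^\pm=G^{S^\pm}$ and $X=X^++X^-$. Let $E^0$ be the event that
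\begin{align}
X^\pm(t)&\ge-Kt^h\min(t,\Lambda/t)^\delta&&\text{for }t>0,\label{eq:Ea}\\
X(t)&\ge\big(3\eta+5Kt^{-\delta}+5K(t/\Lambda)^\delta\big)t^h&&\text{for }1\le t\le\Lambda.\label{eq:Eb}
\end{align}
For an integer $A\ge1$ let $E^A=E^0\cap\{X^+(t)\ge(A+K)t^h\text{ on }[\Lambda,\Lambda^2]\}$. Let $q^A$ be the conditional probability of $E^A$ given the increments of $W$ on $S^-$.

\begin{lemma}\label{lem:block}
If $\alpha\ge\alpha^*$, there are $\Lambda$ and $\lambda>0$ such that $\pi_0:=P(E^0)\ge8/\Lambda$ and $q^A\ge e^{-\lambda A^2}q^0$ for all $A$.
\end{lemma}
\begin{proof}
Condition \eqref{eq:Ea} has probability at least $\frac12$. Fix a small $\e>0$. By Lemma \ref{lem:local}, $|G-X|\le\eta t^h$ on $[\Lambda^\e,\Lambda^{1-\e}]$, except with probability $C\exp(-c\Lambda^{2\e\delta})$. By Lemma \ref{lem:pers} and scaling, \eqref{eq:Eb} holds on this range with probability at least $\frac12\Lambda^{-\theta}$ for large $\Lambda$.

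Cover the rest of $[1,\Lambda]$ by at most $2\e\log_2\Lambda+2$ intervals $[L,2L]\subset[1,\Lambda]$. The shift $L^{-1/2}1_{[-2L,-L]}$ has norm $1$ and raises $X$ by at least $cL^h$ on $[L,2L]$. Use a large multiple of it in \eqref{eq:cm}. By Lemma \ref{lem:local} (1), \eqref{eq:Eb} holds on $[L,2L]$ with a probability bounded below independently of $L$, $\Lambda$ and $\e$. All these events are increasing, so $\pi_0\ge c\Lambda^{-\theta-C\e}$. Choose $\e$ with $\theta+C\e<1$, and then $\Lambda$ large.

A shift by a multiple of $A1_{S^+}$ shows that the extra condition in $E^A$ has probability at least $e^{-\lambda A^2}$, with $\lambda=\lambda(\Lambda)$. Positive correlation for the increments on $S^+$ gives the bound on $q^A$.
\end{proof}

The next lemma says that a tight solution has little memory at most times.

\begin{lemma}\label{lem:memory}
Let $x_0$ be deterministic, let $V'(x)\le|x|^{-\nu}$ for $|x|\ge R_0$, and suppose that the laws of $x(t)$ are tight. There are events $\Delta_\sigma$, $\sigma=1,2,\dots$, with $\sum_{\sigma\le T}P(\Delta_\sigma)\ge\frac34T$ for all integers $T\ge1$, such that
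\[
\sup_\sigma\E\big[\big(\ell^{-h}\Pi_\sigma x^-(\sigma+\ell)\big)^2;\Delta_\sigma\big]
\]
is finite for $\ell\ge1$ and tends to $0$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Let $\delta_0\in(0,\frac16)$ be small. Let $\Delta_\sigma$ be the event that $\{s\in[\sigma-L,\sigma]:x(s)<-R\}$ has measure at most $\delta_0L$ for all $L\ge1$. The one-sided maximal inequality for sequences $d_i\ge0$ reads
\begin{equation}\label{eq:max}
\#\Big\{n\le T:\ \sum_{k<i\le n}d_i>\e(n-k)\text{ for some }0\le k<n\Big\}\le\frac1\e\sum_{i=1}^Td_i .
\end{equation}
Apply it to the time $d_i$ spent below $-R$ during $[i-1,i]$, with $\e=\delta_0/2$. By tightness, the bound on $\sum P(\Delta_\sigma)$ holds for large $R\ge\max(R_0,|x_0|)$.

Move the time origin to $\sigma$, so that $t_0=-\sigma$, and work on $\Delta_\sigma$. Fix $\beta\in(h,\alpha)$ and put
\[
\Theta=\sup_{s\le0}\frac{x^-(s)}{(1+|s|/\ell)^\beta},\qquad \mathcal G(L)=\sup_{-2L\le a\le t\le0}|G_a(t)|.
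\]
If $\Theta>0$, it is attained at some $s_1$. Let $L=\ell+|s_1|$ and $S=x^-(s_1)$, so that $x^-(s)\le S(1+|s|/L)^\beta$ for $s\le0$. We claim that
\begin{equation}\label{eq:growth}
S\le8\big(R+L^h+\mathcal G(L)\big).
\end{equation}

Suppose not. Take a profile $\psi\ge0$ that vanishes on $[-1,\infty)$ and equals $(1+|s|)^\beta$ for $s\le-2$. With $a=\max(-2L,t_0)$, put $y=-x+G_a-S\psi(\cdot/L)$. Then $y(s_1)\ge\frac78S$, while $y\le\frac18S$ up to time $a$ and wherever $x\ge-R$. So the maximum of $y$ on $(-\infty,0]$ is attained at some $t>a$, and $x(t)\le-\frac34S$. By Lemma \ref{lem:restart}, $y=\Pi_by+I_bf$ for $a\le b<t$, where
\[
f=V'(x)-SL^{-\alpha}(D^\alpha\psi)(\cdot/L),\qquad f(t)\le L^{h-\alpha}+CSL^{-\alpha}\le C'SL^{-\alpha}.
\]
Divide $y(t)-\Pi_by(t)=I_bf(t)$ by $(t-b)^\alpha$, and let $b\uparrow t$. Fatou's lemma gives
\[
\int_{-\infty}^t\frac{y(t)-y(s)}{(t-s)^{1+\alpha}}\,ds\le CSL^{-\alpha}.
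\]
But $x\ge-R$ on at least half of $[t-6\delta_0L,t]\subset[-3L,0]$, so the integral is at least $cS(\delta_0L)^{-\alpha}$. For $\delta_0=\delta_0(\alpha,\beta)$ small this is a contradiction, and \eqref{eq:growth} follows.

Since $\Theta=S(\ell/L)^\beta$, we get
\[
\ell^{-h}\Theta\le8\Big(R+1+\sup_{L\ge\ell}(\ell/L)^{\beta-h}L^{-h}\mathcal G(L)\Big).
\]
By \eqref{eq:young}, scaling and summation over dyadic $L/\ell$, the right side is bounded in $L^4$ uniformly in $\sigma$ and $\ell\ge1$. Finally $\Pi_0x^-(\ell)\le\ell^{h/2}+\Theta\,\Xi$, where
\[
\Xi=\int_{-\infty}^0P_0(\ell,s)(1+|s|/\ell)^\beta1_{\{x(s)<-\ell^{h/2}\}}\,ds .
\]
The variable $\Xi$ is bounded by a constant, since $\beta<\alpha$. By tightness $\E\,\Xi\to0$ uniformly in $\sigma$. The Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Choose $\kappa_0\le1$ so small that $\kappa_0\eta^{-\nu}I_0(s^{h-\alpha})(t)\le\eta t^h$ for all $t>0$. Let $V'(x)\le\kappa_0|x|^{-\nu}$ for $|x|\ge R_0$, and let $V'\le C_V$ everywhere, with $C_V\ge0$. Suppose that the laws of $x(t)$ are tight. By monotonicity the solution started from a median of $x_0$ is tight too, so we may assume that $x_0$ is deterministic. Fix $\Lambda,\lambda,\pi_0$ from Lemma \ref{lem:block}, and put $\e=\lambda^{-1}\log2$ and $R_1=R_0+C_Vg_{\alpha+1}(\Lambda)$.

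\emph{Times with little memory.} For integers $\sigma\ge1$ and $j\ge0$, let $A_j(\sigma)$ be the least integer $A\ge0$ such that
\[
\Pi_\sigma x(\sigma+t)\ge R_1-(\eta+A)t^h\quad\text{for }\Lambda^{j+1}\le t\le\Lambda^{j+2}.
\]
It is $\mathcal F_\sigma$-measurable, and $-A_j(\sigma)$ is increasing. With $\ell=\Lambda^{j+1}$, we have $P_\sigma(\sigma+t,\cdot)\le\Lambda P_\sigma(\sigma+\ell,\cdot)$ on this range. Hence
\[
A_j(\sigma)\le(1+\eta^{-1})\ell^{-h}\big(R_1+\Lambda\Pi_\sigma x^-(\sigma+\ell)\big).
\]
Let $N$ be large and even. By Lemma \ref{lem:memory} and Markov's inequality, the probability that $\sum_{j<N}A_j(\sigma)^2\le\e N/4$, averaged over $1\le\sigma\le\Lambda^N$, is at least $\frac12$. When this happens, \eqref{eq:max} shows that the increasing event
\[
\Gamma_\sigma^n=\Big\{\sum_{k\le j<n}A_j(\sigma)^2\le\e(n-k)\text{ for all }0\le k<n\Big\}
\]
occurs for at least half of the $n\in(N/2,N]$. So there are arbitrarily large $n$, and sets $J$ of $\Lambda^{n-1}$ consecutive positive integers, with $\sum_{\sigma\in J}P(\Gamma^n_\sigma)\ge|J|/4$.

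\emph{Escape from one time.} Define $E^A_{\sigma,j}$ and $q^A_{\sigma,j}$ as $E^A$ and $q^A$, for the Brownian motion $\Lambda^{-j/2}(W(\sigma+\Lambda^j\cdot)-W(\sigma))$. They depend only on the increments in the annulus $\Lambda^j<|u-\sigma|\le\Lambda^{j+1}$. Let $\mathcal R_\sigma$ be the event that, for all $t>0$, the contributions of $|u-\sigma|\le1$ and of $|u-\sigma|>\Lambda^n$ to $G_\sigma(\sigma+t)$ are at least $-Kt^{h-\delta}$ and $-Kt^h(t/\Lambda^n)^\delta$ respectively. It is increasing and has probability at least $\frac12$. With $0/0=0$, define
\[
w_{\sigma,j}=\frac{1_{E^A_{\sigma,j}}\,q^0_{\sigma,j}}{\pi_0\,q^A_{\sigma,j}}\bigg|_{A=A_j(\sigma)},\qquad D_\sigma=1_{\Gamma^n_\sigma\cap\mathcal R_\sigma}\prod_{j<n}w_{\sigma,j},\qquad Z=\sum_{\sigma\in J}D_\sigma .
\]

Suppose that $D_\sigma>0$. Let $\Lambda^{j+1}\le t\le\Lambda^{j+2}$ with $0\le j\le n-2$. The terms with $5K$ in \eqref{eq:Eb}, for annulus $j+1$, absorb the negative contributions allowed by \eqref{eq:Ea} and $\mathcal R_\sigma$. If $A_j(\sigma)\ge1$, annulus $j$ contributes at least $A_j(\sigma)t^h$. Hence $G_\sigma(\sigma+t)\ge(3\eta+A_j(\sigma))t^h$.

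Let $f(\sigma+t)=-C_V$ for $t\le\Lambda$, and $f(\sigma+t)=-\kappa_0(\eta t^h)^{-\nu}$ for $t>\Lambda$. Let $v=x$ before $\sigma$, and $v=\Pi_\sigma x+I_\sigma f+G_\sigma$ afterwards. By the choice of $\kappa_0$ and $R_1$,
\[
v(\sigma+t)\ge R_0+\eta t^h\quad\text{for }\Lambda\le t\le\Lambda^n .
\]
Therefore $f\le F(v)$ on $[\sigma,\sigma+\Lambda^n]$, and $x\ge v$ there by Lemma \ref{lem:comp}. With $t_J=\max J+\Lambda^{n-1}$, we have shown that
\begin{equation}\label{eq:escape}
Z>0\quad\Longrightarrow\quad x(t_J)\ge\eta\Lambda^{(n-1)h}.
\end{equation}

\emph{Moments of $Z$.} Integrating out the increments in the right half of annulus $j$ turns $w_{\sigma,j}$ into $q^0_{\sigma,j}/\pi_0$, whatever the value of $A_j(\sigma)$. This variable is increasing and has mean $1$. By positive correlation, $\E D_\sigma\ge\frac12P(\Gamma_\sigma^n)$, so $\E Z\ge|J|/8$.

On $\Gamma^n_\sigma$, a product of $i$ distinct weights $w_{\sigma,j}$ with $j\ge k$ is at most $2^{n-k}\pi_0^{-i}$. Let $\sigma,\sigma'\in J$ with $\Lambda^{k+1}\le\sigma'-\sigma<\Lambda^{k+2}$, $k\ge0$. The region $|u-\sigma'|\le\Lambda^k$ lies to the right of $\sigma$, within the annuli $k,k+1,k+2$ around $\sigma$. Bounding these three weights of $\sigma$, and the weights $j\ge k$ of $\sigma'$, we find
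\[
D_\sigma D_{\sigma'}\le\pi_0^{-3}(4/\pi_0)^{n-k}\prod_{j<k}w_{\sigma',j}\prod_{j<n,\ j\ne k,k+1,k+2}w_{\sigma,j}.
\]
The last product does not depend on the increments in that region. Integrating over its right half and then its left half replaces the first product by $1$. The last product has mean $1$ in the same way. Since $\pi_0\ge8/\Lambda$,
\[
\E D_\sigma D_{\sigma'}\le\pi_0^{-3}(\Lambda/2)^{n-k}.
\]
For $|\sigma-\sigma'|<\Lambda$ we use $\E D_\sigma D_{\sigma'}\le(2/\pi_0)^n\E D_\sigma\le\Lambda^n$. Summing gives $\E Z^2\le C_\Lambda|J|^2$. Hence $P(Z>0)\ge(\E Z)^2/\E Z^2\ge c$, with $c$ independent of $n$. Since $n$ can be arbitrarily large, \eqref{eq:escape} contradicts tightness.
\end{proof}

\end{document}
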